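\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theointro}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\L{\mathcal L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Wh}{Wh}

\title{A short proof of strong contraction for axes of fully irreducible automorphisms of Generalized Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Papin proved that the axis of a pseudo-atoroidal fully irreducible automorphism of a Generalized Baumslag-Solitar group is strongly contracting for the Lipschitz metric, when the automorphism and its inverse have train track representatives. We give a short proof, which reduces the theorem to two inequalities between translation lengths.
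\end{abstract}

\section*{Introduction}

A generalized Baumslag-Solitar (GBS) group is a group $G$ which acts cocompactly on a tree with infinite cyclic vertex and edge stabilizers. The minimal metric trees of this kind, up to equivariant homothety, form the \emph{cyclic deformation space} $\D$. This space plays for $\Out(G)$ the part that Outer Space plays for $\Out(F_N)$, and it carries an asymmetric pseudometric $d$, the \emph{Lipschitz metric}. We write $B_\rightarrow(Y,r):=\{X\in\D : d(Y,X)<r\}$ for outward balls, and $b_1(G)$ for the first Betti number of the graph $T/G$, where $T\in\D$.

Algom-Kfir \cite{Alg11} showed that axes of fully irreducible automorphisms of $F_N$ are strongly contracting, and Hamenst\"adt \cite{Ham14} gave another approach based on currents. Papin \cite{Pap22b} carried Algom-Kfir's method over to GBS groups and obtained the following theorem for $b_1(G)\geq 3$. The proof below needs only $b_1(G)\geq2$.

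\begin{theointro}\label{theo:main}
Let $G$ be a GBS group with $b_1(G)\geq 2$. Let $\phi\in\Out(G)$ be fully irreducible and pseudo-atoroidal, and suppose that $\phi$ and $\phi^{-1}$ have train track representatives. Let $\L$ be an axis for $\phi$ and $\pi:\D\to\L$ a closest point projection. There is $D>0$ such that
\[
\diam \pi(B_\rightarrow(Y,r))\leq D
\]
for every outward ball $B_\rightarrow(Y,r)$ disjoint from $\L$.
\end{theointro}

Let $T$ be a train track tree for $\phi$ and $T_n:=T\cdot\phi^n$. The theorem follows quickly from two inequalities, both uniform in $g\in G$.
\begin{itemize}
\item[(A)] For every $X\in\D$ of covolume one and every $n$, we have $\|g\|_{T_n}\leq C(\|g\|_X+\|g\|_{T_m})$, either for all $m\leq n$ or for all $m\geq n$.
\item[(B)] If $n$ lies between $a$ and $b$ and far from both, then $\|g\|_{T_n}$ is small compared to $\|g\|_{T_a}+\|g\|_{T_b}$.
\end{itemize}

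The main new step is the proof of (A). An edge of $X$ divides the boundary into two parts. We show that one of the two laminations of $\phi$ has a leaf segment of bounded length which forces every line containing it to go from one part to the other. If there were none, a certain distance would grow exponentially under both $\phi$ and $\phi^{-1}$. This replaces three ingredients of \cite{Pap22b}: the Whitehead algorithm of \cite{Pap21}, the unfolding which produces a tree whose Whitehead graphs have no cut vertex, and the construction of simple elements which avoid a given edge. Candidates, Nielsen paths and legality ratios are not needed either.

Several ideas come from earlier work. Leaf segments, the critical constant and the count of illegal turns behind (B) are due to Bestvina, Feighn and Handel \cite{BFH97}; see also \cite{Bri00}. Bounding $\|g\|_X$ from below by counting leaf segments in the axis of $g$ is the strategy of \cite{Alg11,Pap22b}. Looking at the farthest vertex where a partition is non-trivial is a classical way to prove Whitehead's cut vertex lemma, see \cite{Dic17}, and Whitehead graphs are related to partitions of the boundary in \cite{CM11}. The principle that a tree must see one of the two laminations appears for free groups in \cite{LL03}.

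Section \ref{sec:general} contains the background. The only results we quote are basic facts on deformation spaces, Meinert's formula for $d$ and the Perron-Frobenius theorem. Section \ref{sec:leaves} describes how lines behave under a train track map. We prove (A) in Section \ref{sec:edges}, (B) in Section \ref{sec:legality}, and Theorem \ref{theo:main} in Section \ref{sec:negative}.

\section{Generalities}\label{sec:general}

\subsection{Trees and their boundary}

Throughout, $G$ is a GBS group with $b_1(G)\geq2$; in particular it is not solvable. A \emph{GBS tree} is a metric simplicial tree with a cocompact isometric action of $G$, without inversions and with infinite cyclic stabilizers. It is locally finite, and its stabilizers are pairwise commensurable. All GBS trees have the same elliptic subgroups \cite[Corollary 6.10]{For02}, so automorphisms of $G$ preserve ellipticity. The tree $S\cdot\phi$ is $S$ with the action precomposed by $\phi$, so translation lengths satisfy $\|g\|_{S\cdot\phi}=\|\phi(g)\|_S$. A tree of $\D$ has no vertex of valence one and is not a line. By cocompactness, all its long enough segments contain a branch point.

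Between two trees of $\D$ there are equivariant Lipschitz maps. They are surjective quasi-isometries \cite[Section 3]{GL07}, and any two of them are at bounded distance. Thus all trees of $\D$ have the same boundary $\partial$. A \emph{line} is a pair of distinct points of $\partial$, which we realize as a bi-infinite geodesic in whichever tree we are working in. An end lies \emph{beyond} an oriented edge if the ray from the origin of the edge to this end contains the edge. The length of a segment $\sigma$ is $|\sigma|$.

We use the stability of quasi-geodesics in the following form. A continuous quasi-isometry $h$ between trees sends each segment $[x,y]$ within bounded Hausdorff distance of $[h(x),h(y)]$, and likewise for lines. The bound depends only on the quasi-isometry constants.

\subsection{The Lipschitz metric and axes}

Scale $X,Y\in\D$ to have covolume one. Then $d(Y,X)$ is the logarithm of the infimal Lipschitz constant of an equivariant map $Y\to X$. It is non-negative, $\Out(G)$-invariant, and satisfies the triangle inequality. Meinert \cite[Section 4]{Mei15} proved that
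\begin{equation}\label{eq:meinert}
e^{d(Y,X)}=\sup_{g\text{ loxodromic}}\frac{\|g\|_X}{\|g\|_Y}.
\end{equation}

An \emph{axis} for $\phi$ is a map $\L:\R\to\D$ with $d(\L(s),\L(t))=t-s$ for $s\leq t$, such that $\L(n\tau)=S\cdot\phi^n$ for some $S\in\D$, some $\tau>0$ and all $n\in\Z$. In \cite{Pap22b} the tree $S$ is a train track tree. A \emph{closest point projection} sends each $X\in\D$ to a point of $\L$ minimizing $d(X,\cdot)$.

Say that two trees are \emph{$E$-close} if both distances between them are at most $E$. If $Z\in\L$ lies between $S\cdot\phi^n$ and $S\cdot\phi^{n+1}$, then $d(S\cdot\phi^n,Z)\leq\tau$ and $d(Z,S\cdot\phi^n)\leq\tau+d(S\cdot\phi,S)$. Hence for any $T\in\D$ there is $E$ such that
\begin{equation}\label{eq:close}
\begin{array}{l}
\text{each point of $\L$ is $E$-close to some $T\cdot\phi^n$, and}\\
\text{each $T\cdot\phi^n$ is $E$-close to a point of $\L$.}
\end{array}
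\end{equation}
This is all we shall use about $\L$.

\subsection{Cyclic factors and train tracks}

A \emph{cyclic factor} is the stabilizer of an unbounded component of a $G$-invariant subgraph of a GBS tree. In other words, it is the fundamental group of a connected subgraph in a graph of cyclic groups for $G$, and it contains a loxodromic element. The automorphism $\phi$ is \emph{fully irreducible} if no cyclic factor other than $G$ has a $\phi$-periodic conjugacy class. It is \emph{pseudo-atoroidal} (or simply atoroidal) if $(\|\phi^n(g)\|_T)_{n\geq0}$ is unbounded for every loxodromic $g$.

We also write $\phi$ for an automorphism in the outer class. A \emph{train track representative} is a $\phi$-equivariant map $f:T\to T$, with $T\in\D$, which sends vertices to vertices and whose iterates are injective on every edge. Its \emph{transition matrix} counts the edges of each orbit in the image of each edge. A \emph{leaf segment} is an edge path contained in $f^k(e)$ for some edge $e$ and some $k\geq0$. The \emph{Whitehead graph} $\Wh(v)$ at a vertex $v$ has as vertices the edges with origin $v$, and $e_1,e_2$ are adjacent if $\bar e_1e_2$ is a leaf segment.

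Full irreducibility is used only through the next proposition. It is classical for free groups \cite{BFH97,Kap14}. For GBS groups it comes from \cite{Pap22a} and is taken as an input in \cite{Pap22b}. The rest of this section proves it for completeness, and is not used afterwards.

\begin{prop}\label{prop:tt}
If a fully irreducible automorphism has a train track representative, then it has one whose transition matrix is primitive, with Perron-Frobenius eigenvalue $\lambda>1$, and whose Whitehead graphs are connected.
\end{prop}

\begin{lem}\label{lem:factor}
If $H$ is a cyclic factor and $\psi\in\Aut(G)$ satisfies $\psi(H)\subset H$, then $\psi(H)=H$.
\end{lem}
\begin{proof}
The cyclic factor $H':=\psi(H)$ is the stabilizer of a subtree of a GBS tree $S$ whose translates are equal or disjoint. Intersect this subtree with the minimal $H$-subtree $S_H$. This exhibits $H'$ as the fundamental group of a connected subgraph $\Gamma'$ of $\Gamma:=S_H/H$. Suppose $\Gamma'\neq\Gamma$.

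The number $b_1(\Gamma)$ is the rank of the quotient of $H$ by its elliptic elements, so $b_1(\Gamma')=b_1(\Gamma)$. Thus $\Gamma$ is built from $\Gamma'$ by adding edges one at a time, each with a new vertex. Let $A(H)$ be the subgroup of the abelianization of $H$ generated by the elliptic elements. By commensurability it has rank at most one. Each new edge adjoins a $q$-th root to an elliptic element $a$. It therefore replaces $A$ by $(A\oplus\Z)/\langle(a,-q)\rangle$, in which $A$ embeds with index $q$. For the last edge $q\geq2$, by minimality of $S_H$.

So $\psi$ induces an injective, non-surjective endomorphism of the finitely generated group $A(H)$. Hence $A(H)$ has rank one, and $\psi$ acts on it modulo torsion as multiplication by an integer $m$ with $|m|\geq2$. Choose a homomorphism $\nu:H\to\Z$ which is non-zero on $A(H)$. It is injective on elliptic subgroups, and $\nu(\psi(z))=m\nu(z)$ for elliptic $z$.

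Some integer $s>0$ belongs to the image under $\nu$ of every edge stabilizer of $S_H$. Each edge stabilizer has a unique element with image $s$, and adjacent edges give the same element. So the kernel $Z$ of the action of $H$ on $S_H$ is non-trivial. It is the largest normal elliptic subgroup of $H$, and it lies in $H'$, so $Z\subset\psi(Z)$. This gives $0\neq\nu(Z)\subset m\,\nu(Z)$, which is impossible.
\end{proof}

\begin{lem}\label{lem:invariant}
Let $\phi$ be fully irreducible and $k\geq1$. Let $u$ be a continuous $\phi^k$-equivariant self-map of a GBS tree, and $W$ a $G$-invariant subgraph with $u(W)\subset W$. Then either the components of $W$ are uniformly bounded, or $W$ contains the minimal subtree.
\end{lem}
\begin{proof}
There are finitely many orbits of components. The unbounded ones are those preserved by a loxodromic element, so $u$ sends them into unbounded ones. If there are any, then $gu^j(W_0)\subset W_0$ for one of them, with $g\in G$ and $j\geq1$. An automorphism in the outer class of $\phi^{kj}$ then sends the stabilizer of $W_0$ into itself. By Lemma \ref{lem:factor} and full irreducibility, this stabilizer is $G$.
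\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tt}]
Let $W$ be a maximal proper subgraph of $T$ which contains all vertices and is invariant under $G$ and $f$. Its components are bounded, so collapsing them gives a tree of $\D$. For an edge $e\not\subset W$, maximality shows that $W$ and the translates of the paths $f^k(e)$, $k\geq0$, cover $T$. In particular $f(e)\not\subset W$, because $f$ is onto. Collapsing sends segments to segments, so after reparametrization $f$ induces a train track map with irreducible transition matrix. We call it $f:T\to T$ again.

If $\lambda=1$, the matrix is a permutation matrix, and a power of $f$ preserves the preimage of an embedded circle of $T/G$. Since $b_1(G)\geq2$, this contradicts Lemma \ref{lem:invariant}. So $\lambda>1$. If the matrix were not primitive, a power $f^j$ would preserve a proper $G$-invariant subgraph containing an edge $e$. This subgraph would contain the arbitrarily long segments $f^{jk}(e)$, again contradicting the lemma.

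Now replace each vertex $v$ of $T$ by a star with one tip for each component of $\Wh(v)$, and attach each edge at $v$ to the tip of its component. This gives a GBS tree $S$. Let $W\subset S$ be the union of the old edges. Leaf segments lift to $W$, and $f$ sends leaf segments to leaf segments. So $f$ lifts to a map of $S$ which sends centres to centres, tips to tips and $W$ into $W$. Leaf segments can be arbitrarily long, so $W$ contains the minimal subtree of $S$. This subtree projects onto $T$, hence equals $W$. Thus $W$ is connected, which means that each star has a single tip.
\end{proof}

\section{Legal segments and leaf segments}\label{sec:leaves}

From now on $\phi$ is as in Theorem \ref{theo:main}. Fix representatives $f:T\to T$ of $\phi$ and $f':T'\to T'$ of $\phi^{-1}$ given by Proposition \ref{prop:tt}, with eigenvalues $\lambda,\lambda'$. Using the Perron-Frobenius eigenvector, we arrange that $f$ stretches every edge linearly by $\lambda$ and that all edges of $T$ have length at least $1$. We do the same for $T'$.

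Put $T_n:=T\cdot\phi^n$ and $T'_n:=T'\cdot\phi^n$. The maps $f:T_n\to T_{n+1}$ and $f':T'_n\to T'_{n-1}$ are $G$-equivariant. The metric trees and the maps do not depend on $n$, so neither do the constants below. Everything we prove for $f$ in Sections \ref{sec:leaves} and \ref{sec:edges} also holds for $f'$, with the indices running backwards.

A segment is \emph{legal} if every iterate of $f$ is injective on it. Leaf segments are legal. Let $B$ be such that $f([x,y])$ always lies within $B$ of $[f(x),f(y)]$, and put $\kappa:=B/(\lambda-1)$. By induction, $f^k([x,y])$ lies within $B(1+\lambda+\dots+\lambda^{k-1})\leq\kappa\lambda^k$ of $[f^k(x),f^k(y)]$. For a segment $\alpha$, let $\alpha^\circ$ be the set of its points at distance more than $\kappa$ from both endpoints.

\begin{lem}\label{lem:persist}
Let $\alpha$ be a legal segment of an oriented line $\ell$ in $T_n$, and let $k\geq0$. Then $f^k(\alpha^\circ)$ lies on $\ell$ in $T_{n+k}$, with matching orientation, and it is disjoint from the images of the two rays of $\ell$ on either side of $\alpha$.
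\end{lem}
\begin{proof}
Let $x\in\alpha^\circ$, let $a$ be an endpoint of $\alpha$, and let $\rho$ be the ray of $\ell$ leaving $\alpha$ at $a$. If some $y\in\rho$ had $f^k(y)=f^k(x)$, then $f^k(a)$ would be within $\kappa\lambda^k$ of $f^k(x)$. But their distance is $\lambda^k|[a,x]|>\kappa\lambda^k$. So $f^k(\rho)$ avoids $f^k(x)$. Seen from $f^k(x)$, the end of $\rho$ thus lies in the direction of $f^k(a)$. The two endpoints of $\alpha$ give different directions, so $f^k(x)$ separates the ends of $\ell$.
\end{proof}

\begin{defi}
Let $g$ be loxodromic. A \emph{cutting} of $g$ in $T_n$ is a decomposition of its axis into consecutive legal edge paths $(\alpha_i)_{i\in\Z}$ with $g\alpha_i=\alpha_{i+I}$ for all $i$. The integer $I\geq1$ is its \emph{size}.
\end{defi}

For example, the edges of the axis form a cutting of size at most $\|g\|_{T_n}$.

\begin{lem}\label{lem:cut}
Let $(\alpha_i)$ be a cutting of $g$ in $T_n$ of size $I$. Let $k\geq0$ and $\beta_i:=f^k(\alpha_i)$. The axis of $g$ in $T_{n+k}$ is a concatenation of possibly empty edge paths $\gamma_i\subset\beta_i$, with $g\gamma_i=\gamma_{i+I}$, such that:
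\begin{itemize}
\item[(i)] $|\gamma_i|\geq\lambda^k(|\alpha_i|-2\kappa)$;
\item[(ii)] if $\gamma_i$ and $\gamma_{i+1}$ are non-empty, they meet at the last point of $\beta_{i+1}$ which belongs to $\beta_i$.
\end{itemize}
\end{lem}
\begin{proof}
The concatenation of the $\beta_i$ runs from one end of the axis to the other, so it crosses every edge of the axis and first reaches these edges in their natural order. Let $\gamma_i$ consist of the edges of the axis which lie in $\beta_i$ and in no earlier $\beta_j$. Lemma \ref{lem:persist} gives $f^k(\alpha_i^\circ)\subset\gamma_i$, hence (i).

The set $\beta_i\cap\beta_{i+1}$ is an initial segment of $\beta_{i+1}$. It contains the common endpoint of $\gamma_i$ and $\gamma_{i+1}$, but not the first edge of $\gamma_{i+1}$. This proves (ii).
\end{proof}

\begin{lem}\label{lem:recur}
For every $L$ there is $L'$ such that every subsegment of length $L'$ of a leaf segment contains a translate of every leaf segment of length at most $L$. In particular, a leaf segment can be extended arbitrarily far on both sides to a leaf segment.
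\end{lem}
\begin{proof}
There are finitely many orbits of leaf segments of length at most $L$. By primitivity there is $j$ such that, for every edge $e$, the path $f^j(e)$ contains a translate of each of them. For $k\geq j$, the path $f^k(e)$ is a concatenation of images of edges under $f^j$. So $L':=2\lambda^j\max_e|e|$ works. For the last assertion, use the middle of a very long leaf segment.
\end{proof}

\section{Laminations and edges of trees in $\D$}\label{sec:edges}

\subsection{Colourings of the boundary}

\begin{defi}
A \emph{colouring} is a non-constant continuous map $\chi:\partial\to\{0,1\}$. A line is \emph{mixed} if its ends have different colours. A segment in a tree of $\D$ \emph{detects} $\chi$ if every line containing it is mixed.
\end{defi}

Let $\chi$ be a colouring and let $K\subset\partial$ have at least two points. For $S\in\D$, let $K_S\subset S$ be the subtree formed by the lines with both ends in $K$. Define the \emph{depth}
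\[
\delta(S):=\max\{d_S(\ell,K_S):\ell\text{ is a mixed line}\}.
\]
The maximum exists: by uniform continuity of $\chi$, all mixed lines meet some finite subtree of $S$.

Fix equivariant quasi-isometries $T\to T'$ and $T'\to T$. They are also equivariant between $T_n$ and $T'_n$. So there is $A\geq1$, independent of $\chi$, $K$ and $n$, such that
\begin{equation}\label{eq:qi}
\delta(T'_n)\geq\delta(T_n)/A-A\qquad\text{and}\qquad\delta(T_n)\geq\delta(T'_n)/A-A.
\end{equation}

\begin{lem}\label{lem:depth}
There are $L,R,p>0$ with the following property, for all $\chi$, $K$ and $n$. If $\delta(T_n)\geq R$ and no leaf segment of $T_n$ of length at most $L$ detects $\chi$, then $\delta(T_{n+k})\geq\lambda^{k-p}$ for all $k\geq p$.
\end{lem}
\begin{proof}
We may assume $n=0$. Put $L:=2\kappa+4\max_e|e|$ and choose an integer $p$ with $\lambda^p\geq4\kappa+2$. Choose $R>0$ so that $f^p(e)$ is disjoint from $K_{T_p}$ whenever an endpoint of the edge $e$ is at distance at least $R$ from $K_T$. This depends only on the quasi-isometry $f^p$, and not on $K$.

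Take a mixed line $\ell$ at maximal distance from $K_T$. Let $v$ be its closest point to $K_T$, and $e$ the edge leaving $v$ towards $K_T$. For any other edge $e'$ with origin $v$, all ends beyond $e'$ have the same colour, since otherwise some mixed line would be farther from $K_T$ than $\ell$. Give $e'$ this colour. Both colours occur, because $\ell$ is mixed.

Two edges of different colours are not adjacent in $\Wh(v)$, since they would form a leaf segment detecting $\chi$. As $\Wh(v)$ is connected, for each $i\in\{0,1\}$ some edge $e_i$ of colour $i$ is adjacent to $e$. Extend $\bar e_ie$ by more than $\kappa$ on both sides, to a leaf segment of length at most $L$. This segment does not detect $\chi$, so it lies on a line $\ell_i$ which is not mixed. One end of $\ell_i$ is beyond $e_i$, so both its ends have colour $i$.

By Lemma \ref{lem:persist}, the lines $\ell_0$ and $\ell_1$ both contain $f^p(e)$ in $T_p$. Hence there is a mixed line on each side of $f^p(e)$, joining an end of $\ell_0$ to an end of $\ell_1$. The subtree $K_{T_p}$ is disjoint from $f^p(e)$, so it projects to a single point of this segment. Therefore one half $\alpha$ of $f^p(e)$ lies between $K_{T_p}$ and a mixed line $\ell'$.

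The segment $\alpha$ is legal and $|\alpha|\geq2\kappa+1$. Apply Lemma \ref{lem:persist} to all lines going from a point of $K$ to an end of $\ell'$. It shows that $f^{k-p}(\alpha^\circ)$ lies between $K_{T_k}$ and $\ell'$ in $T_k$. Its length is at least $\lambda^{k-p}$.
\end{proof}

Fix $L,R,p$ which work for both $f$ and $f'$. Fix $s$ such that every segment of length $s$ in $T$ contains a branch point.

\begin{prop}\label{prop:detect}
There is $k$ such that every colouring is detected by a leaf segment of length at most $L$, either of $f$ in $T_0$ or of $f'$ in $T'_k$.
\end{prop}
\begin{proof}
Choose $k\geq p$ such that $\min(\lambda,\lambda')^{k-p}/A-A>R+s$, and let $\chi$ be a colouring.

We first choose $K$ with $R\leq\delta(T_0)\leq R+s$. Take a branch point $o\in T$ at distance at least $R$ from some mixed line, and a mixed line $\ell$ farthest from $o$. On the segment from $o$ to $\ell$, take a branch point $x$ with $R\leq d_T(x,\ell)\leq R+s$. Let $U$ be the component of $T\setminus\{x\}$ containing $\ell$, and $K$ the set of ends of $T$ which are not ends of $U$. Then $K_T=T\setminus U$, and $\delta(T_0)=d_T(x,\ell)$ by the choice of $\ell$.

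Suppose that there is no leaf segment as in the statement. Lemma \ref{lem:depth} for $f$ gives $\delta(T_k)\geq\lambda^{k-p}$, so $\delta(T'_k)\geq R$ by \eqref{eq:qi}. The same lemma for $f'$ now gives $\delta(T'_0)\geq\lambda'^{\,k-p}$. By \eqref{eq:qi} again, $\delta(T_0)>R+s$, a contradiction.
\end{proof}

\subsection{Counting edges in axes of elements of $G$}

An edge $e$ of a tree $X\in\D$ defines a colouring $\chi_e$, whose mixed lines are those which contain $e$ in $X$. For loxodromic $g$, let $c(g,e)$ be the number of translates of $e$ in a fundamental domain of the axis of $g$ in $X$. Thus $\|g\|_X=\sum|e|\,c(g,e)$, the sum being over the orbits of unoriented edges.

\begin{lem}\label{lem:count}
There is $C$ such that, if a leaf segment $\sigma\subset T_0$ of length at most $L$ detects $\chi_e$, then for all loxodromic $g$ and all $m\leq0$,
\[
\|g\|_{T_0}\leq C\big(c(g,e)+\|g\|_{T_m}\big).
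\]
\end{lem}
\begin{proof}
Put $C:=L'+s$, with $L'$ from Lemma \ref{lem:recur}. Apply Lemma \ref{lem:cut} to the cutting of $g$ into edges in $T_m$. It shows that a fundamental domain for $g$ in $T_0$ is a concatenation of at most $\|g\|_{T_m}$ leaf segments. These contain $N\geq\|g\|_{T_0}/C-\|g\|_{T_m}$ non-overlapping subsegments of length $C$. Each of them contains a translate $u_i\sigma$ followed by a branch point. So there is a branch point between any two of the segments $g^ju_i\sigma$, where $j\in\Z$ and $1\leq i\leq N$.

The segment $g^ju_i\sigma$ detects the colouring of the edge $g^ju_ie$, so this edge lies on the axis of $g$ in $X$. It remains to see that these edges are distinct, for then $c(g,e)\geq N$.

Suppose that two of the segments detect the same colouring. Take a branch point between them, and an end $\eta$ reached by leaving the axis at this point. Any line joining two points among $\eta$ and the two ends of the axis contains one of the two segments. These three ends would have pairwise different colours, which is absurd.
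\end{proof}

\begin{prop}\label{prop:A}
There is $C\geq1$ with the following property. Let $X\in\D$ have covolume one and let $n\in\Z$. Then either for all $m\leq n$, or for all $m\geq n$, we have
\begin{equation}\label{eq:A}
\|g\|_{T_n}\leq C\big(\|g\|_X+\|g\|_{T_m}\big)\quad\text{for every loxodromic }g.
\end{equation}
\end{prop}
\begin{proof}
Translating by a power of $\phi$, we may assume $n=0$. Apply Proposition \ref{prop:detect} to $\chi_e$, for an edge $e$ of $X$. In the first case, the inequality of Lemma \ref{lem:count} holds for all $m\leq0$. In the second case, that lemma applied to $f'$ gives
\[
\|g\|_{T'_k}\leq C\big(c(g,e)+\|g\|_{T'_{k+m}}\big)\quad\text{for all }m\geq0.
\]
The trees $T'_{k+m}$ and $T_m$ are close uniformly in $m$, so their translation lengths agree up to a bounded factor. After increasing $C$, the inequality of Lemma \ref{lem:count} thus holds for all $m\geq0$.

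One of the two cases occurs for a set of edge orbits of total length $w\geq1/2$. Multiply the corresponding inequalities by $|e|$ and add them. We get $w\|g\|_{T_0}\leq C(\|g\|_X+w\|g\|_{T_m})$, which gives \eqref{eq:A} with constant $2C$.
\end{proof}

\section{Legality}\label{sec:legality}

This section uses only $f$ and the assumption that $\phi$ is pseudo-atoroidal. Let $g$ be loxodromic and let $I_n(g)$ be the least size of a cutting of $g$ in $T_n$. Then $I_n(g)\leq\|g\|_{T_n}$, and $I_n(g)$ is non-increasing in $n$ by Lemma \ref{lem:cut}. Since $f$ is $\lambda$-Lipschitz, $\lambda^{-n}\|g\|_{T_n}$ is also non-increasing; let $Q(g)$ be its limit.

Letting $k\to\infty$ in Lemma \ref{lem:cut}(i), we see that every cutting $(\alpha_i)$ of size $I$ in $T_n$ satisfies
\[
\sum_{i=1}^I\max(|\alpha_i|-2\kappa,0)\leq\lambda^nQ(g).
\]
Call a path \emph{long} if its length is at least $2\kappa+1$, and \emph{short} otherwise. It follows that a cutting in $T_n$ has at most $\lambda^nQ(g)$ long pieces per period, and that
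\begin{equation}\label{eq:length}
\lambda^nQ(g)\leq\|g\|_{T_n}\leq\lambda^nQ(g)+2\kappa I_n(g).
\end{equation}
As $\phi$ is pseudo-atoroidal, the right inequality forces $Q(g)>0$. By the left one, $\|g\|_{T_n}\to\infty$ as $n\to\infty$.

\begin{lem}\label{lem:drop}
There are integers $r\geq2$ and $M\geq1$ such that, for all loxodromic $g$ and all $n$,
\[
I_{n+M}(g)\leq(1-1/r)\,I_n(g)+2\lambda^{n+M}Q(g).
\]
\end{lem}
\begin{proof}
There are finitely many orbits of pairs of consecutive short oriented edge paths in $T$; say there are $r-2$. Suppose that a segment is a concatenation of short edge paths $\alpha_1,\dots,\alpha_r$. Then there are $i<j<r$ and $h\in G$ with
\[
h\alpha_i=\alpha_j\quad\text{and}\quad h\alpha_{i+1}=\alpha_{j+1}
\]
as oriented paths. The element $h$ sends an edge of the segment to another one with the same orientation, so it is loxodromic. There are finitely many orbits of such concatenations, so we may always take $h$ in a fixed finite set of conjugacy classes. Choose $M$ such that $\|h\|_{T_M}>r(2\kappa+1)$ for all these classes.

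Replacing $g$ by $\phi^n(g)$, we may assume $n=0$. Let $(\alpha_i)$ be a cutting of $g$ in $T_0$ of size $I_0(g)$. Let $\beta_i,\gamma_i\subset T_M$ be given by Lemma \ref{lem:cut}. Call $i$ \emph{bad} if $\alpha_i$ is long, or $\gamma_i$ is long, or $\gamma_i$ is empty.

We claim that among any $r$ consecutive indices one is bad. Otherwise choose $i,j,h$ as above among them. In $T_M$ the element $h$ sends $(\beta_i,\beta_{i+1})$ to $(\beta_j,\beta_{j+1})$. By Lemma \ref{lem:cut}(ii), it sends the last point of $\gamma_i$ to the last point of $\gamma_j$. These points are less than $r(2\kappa+1)$ apart, which contradicts the choice of $M$.

So each period has at least $I_0(g)/r$ bad indices. At most $Q(g)+\lambda^MQ(g)$ of them are due to a long piece, and for the others $\gamma_i$ is empty. The non-empty $\gamma_i$ form a cutting in $T_M$ of the required size.
\end{proof}

\begin{prop}\label{prop:B}
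For every $\varepsilon>0$ there is $N\geq1$ such that, for all integers $a,b$ with $b-a\geq2N$ and all loxodromic $g$,
\[
\|g\|_{T_{a+N}}\leq\varepsilon\big(\|g\|_{T_a}+\|g\|_{T_b}\big).
\]
\end{prop}
\begin{proof}
Let $N=jM$. By Lemma \ref{lem:drop} and induction on $j$,
\[
I_{a+N}(g)\leq(1-1/r)^jI_a(g)+2r\lambda^{a+N}Q(g).
\]
We have $I_a(g)\leq\|g\|_{T_a}$ and $\lambda^{a+N}Q(g)\leq\lambda^{a+N-b}\|g\|_{T_b}\leq\lambda^{-N}\|g\|_{T_b}$. So \eqref{eq:length} gives
\[
\|g\|_{T_{a+N}}\leq2\kappa(1-1/r)^j\,\|g\|_{T_a}+(1+4\kappa r)\lambda^{-jM}\,\|g\|_{T_b}.
\]
Both coefficients tend to $0$ as $j\to\infty$.
\end{proof}

\section{Negative curvature of the projection}\label{sec:negative}

Let $E$ be as in \eqref{eq:close}, and let $V:=\vol(T/G)\geq1$. For $Z\in\D$ of covolume one, choose $n_Z\in\Z$ such that $T_{n_Z}$ is $E$-close to $\pi(Z)$. Using \eqref{eq:meinert}, put
\[
F_Z(n):=\sup_{g\text{ loxodromic}}\frac{\|g\|_{T_n}}{\|g\|_Z}=Ve^{d(Z,T_n)},\qquad\mu_Z:=\inf_{n\in\Z}F_Z(n)>0.
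\]
Since $\pi(Z)$ is a closest point, \eqref{eq:close} gives
\begin{equation}\label{eq:proj}
e^{d(Z,\pi(Z))}\leq e^E\mu_Z\qquad\text{and}\qquad F_Z(n_Z)\leq e^{2E}\mu_Z.
\end{equation}
Let $C_1:=2Ce^{2E}$, with $C$ from Proposition \ref{prop:A}. Let $N$ be given by Proposition \ref{prop:B} for $\varepsilon=1/(3C_1)$.

\begin{lem}\label{lem:min}
If $F_Z(n)\leq C_1\mu_Z$, then $|n-n_Z|<2N$.
\end{lem}
\begin{proof}
Otherwise apply Proposition \ref{prop:B} with $\{a,b\}=\{n,n_Z\}$. Divide by $\|g\|_Z$ and take the supremum over $g$. This gives $F_Z(a+N)\leq\frac23\mu_Z$, contradicting the definition of $\mu_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $X$ belong to a ball $B_\rightarrow(Y,r)$ disjoint from $\L$, and scale $X,Y$ to have covolume one. Then
\[
d(Z,X)\leq d(Z,\pi(Z))\quad\text{for both }Z=Y\text{ and }Z=X.
\]

Suppose that $|n_X-n_Y|\geq4N$. Choose $n$ between $n_X$ and $n_Y$, at distance at least $2N$ from both. One of $n_X,n_Y$ lies on each side of $n$. So by Proposition \ref{prop:A} there is $Z\in\{X,Y\}$ such that \eqref{eq:A} holds with $m=n_Z$. Divide it by $\|g\|_Z$ and take the supremum over $g$. With \eqref{eq:proj}, we obtain
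\[
F_Z(n)\leq C\big(e^{d(Z,X)}+F_Z(n_Z)\big)\leq C_1\mu_Z.
\]
This contradicts Lemma \ref{lem:min}.

Hence $|n_X-n_Y|<4N$ for every $X$ in the ball. The projection of the ball therefore has diameter at most
\[
D:=2E+8N\max\{d(T_0,T_1),d(T_1,T_0)\},
\]
which depends neither on $Y$ nor on $r$.
\end{proof}

\end{document}
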